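# Test martingales, reduced filtrations and the necessity of group invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a reduction of the data yields growth-optimal test martingales for a composite null hypothesis. It is known that this happens in group models, where one keeps a maximally invariant statistic. We prove a converse for all *order-free* reductions, those in which the reduced sample determines the reduction of each of its subsamples. Every such reduction that makes the hypotheses simple is an invariant of a group. For an arbitrary order-free reduction, we show that the growth rate of test supermartingales is governed by the convex hull of the null distributions, after each has been moved towards the alternative by the symmetries of the reduction. As a consequence, a regular curved parametric model has an order-free filtration in which test supermartingales grow optimally against every alternative if and only if it is a group model. No such filtration exists for the gamma family or for the Behrens–Fisher hypothesis. For the Poisson family and for independence in contingency tables, every order-free filtration leaves an alternative against which all test supermartingales have growth rate at most zero.

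## 1 Introduction

We ask when a nuisance parameter can be removed from an anytime-valid test by discarding part of the data. Let $X_1,X_2,\dots$ be i.i.d. and consider the problem
$$
\mathcal H_0: X_i\sim P,\ P\in\mathcal P\quad\text{vs.}\quad \mathcal H_1: X_i\sim Q. \tag{1}
$$
The basic tool for testing (1) under optional stopping is the test martingale, a nonnegative process that starts at one and is a martingale under every $P\in\mathcal P$. In the filtration of the data this requirement is severe. It remains satisfied when each observation is drawn from a mixture of null distributions, so the process only detects departures from the convex hull of $\mathcal P$.

The one-sample t-test shows a way out. Here $\mathcal P=\{N(0,\sigma^2):\sigma>0\}$. If the sample is replaced by $M_n=(X_1/|X_1|,\dots,X_n/|X_1|)$, the null becomes simple, and the likelihood ratio of $M_n$ is a test martingale in the smaller filtration (Lai, 1976). Pérez-Ortiz, Lardy, de Heide and Grünwald (2024, PLHG from now on) extended this to general group models. They proved that, for amenable groups and under regularity conditions, the likelihood ratio of a maximal invariant is growth-rate optimal in the worst case (GROW) at every sample size.

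Most models have no evident group structure. It is then natural to ask whether invariance is only one device among many. Could a cleverer reduction do for the Poisson family, or for the Behrens–Fisher problem, what scale invariance does for the t-test? This is a case of the general question of how to choose the filtration (see Ramdas et al., 2023).

In this article we answer the question for all reductions that treat the observations alike. We call a reduction *order-free* if the reduced sample determines the reduction of every subsample, taken in any order. Maximal invariants and ranks are order-free. The definition mentions no group and imposes no smoothness. We obtain three results.

1. An order-free reduction that makes the hypotheses simple is an invariant of a group, and each hypothesis lies in one orbit. If its likelihood ratio is GROW, it equals the likelihood ratio of the full invariant σ-field (Theorem 1 and Corollary 2).
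2. In any order-free filtration, the convex-hull obstruction survives except for what the symmetries of the filtration remove. This gives an upper bound on the growth rate of all test supermartingales, which is exact when the reduced null is finite (Theorem 4).
3. Among regular curved parametric models, the group models are exactly those that have an order-free filtration with optimal growth against every alternative (Theorem 5, our main result).

Some restriction on the filtration is needed for such a converse. If the data are revealed only in long blocks, test supermartingales come arbitrarily close to the best growth rate for every null (Ram and Ramdas, 2026). The evidence then depends on how the observations happened to be ordered, and it is frozen inside each block.

Section 2 contains definitions and related work. Section 3 states the results, and Section 4 applies them to exponential families. Section 5 discusses their scope. The proofs are in Section 6, with two technical arguments deferred to the appendix.

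## 2 Preparation for the Main Results

After fixing notation, we define order-free reductions and introduce the running example in Section 2.2. Section 2.3 gives our optimality criteria, and Section 2.4 reviews earlier work.

### 2.1 Notation

Observations take values in a standard Borel space $\mathcal X$ with a reference probability measure $\mu$. All measures on $\mathcal X$ are assumed finite and absolutely continuous with respect to $\mu$. Unless another measure is named, "a.e." refers to $\mu$ or its powers. A measure has *full support* if it is equivalent to $\mu$. We write $\|\cdot\|$ for the total variation norm.

Let $X^n=(X_1,\dots,X_n)$. For a statistic $M_n=m_n(X^n)$, we write $R^{M_n}$ for the image of the product measure $R^n$ under $m_n$. For a distribution $Q$ and a finite measure $R$, put $\mathrm{KL}(Q,R)=\mathbf E^Q[\ln(\mathrm dQ/\mathrm dR)]$ if $Q\ll R$, and $\mathrm{KL}(Q,R)=\infty$ otherwise. Put $\mathrm{KL}(Q,\mathcal P)=\inf_{P\in\mathcal P}\mathrm{KL}(Q,P)$.

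A *transformation* of $\mathcal X$ is a bimeasurable bijection between two sets of full measure that preserves null sets in both directions. Transformations that agree a.e. are identified. They act on samples coordinatewise, and $gP$ is the image of $P$ under $g$. We call $\mathcal P$ a *group model* if $\mathcal P=\{gP:g\in G\}$ for some $P$ and some group $G$ of transformations. No topology on $G$ is assumed.

### 2.2 Order-free reductions

A *reduction* is a sequence $M=(M_n)_{n\ge1}$ of statistics $M_n=m_n(X^n)$ with values in standard Borel spaces. We take $M_0$ constant. The reduction is *order-free* if, for all distinct $i_1,\dots,i_j\le n$,
$$
m_j(X_{i_1},\dots,X_{i_j})\ \text{ is a.e. a measurable function of } M_n. \tag{2}
$$
In that case $(\sigma(M_n))_n$ is a filtration, up to null sets. Examples are the data themselves, maximal invariants, ranks, and any graph on the observations whose edges are decided by a fixed rule applied to pairs. More generally, any sequence of statistics generates an order-free reduction: record its values on all subsamples.

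Fix an order-free reduction. Two measures are *indistinguishable*, written $R\approx R'$, if $R^{M_n}=R'^{M_n}$ for all $n$. We call $R$ an *image* of $P$ if $R\approx P^\circ$ for some measure $P^\circ\le P$. Images of mass less than one are needed because a reduction may have symmetries that are defined on only a part of $\mathcal X$.

Given an alternative $Q$, a *nearest image* of $P$ is an image $R\ll Q$ for which $\mathrm{KL}(Q,R)$ is finite and minimal among all images of $P$.

**Example 1** (t-test). The reduction $M_n=(X_1/|X_1|,\dots,X_n/|X_1|)$ is order-free. Two measures are indistinguishable exactly when one is obtained from the other by a map $x\mapsto cx$ with $c>0$; this follows from Lemma 1 below. The images of $P$ are therefore the measures bounded above by a rescaled copy of $P$.

### 2.3 Test supermartingales and optimality criteria

A *test supermartingale* for $\mathcal P$, relative to $M$, is a sequence of nonnegative functions $T_n$ of $M_n$, with $T_0=1$, such that $\mathbf E^P[T_n\mid M_{n-1}]\le T_{n-1}$ for all $P\in\mathcal P$. It is a *test martingale* if equality holds. A process is a test supermartingale for some order-free reduction exactly when it is one for the reduction that it generates. Our restriction thus says that the supermartingale property must survive when the analyst also inspects the evidence in subsamples, as in a leave-one-out diagnostic.

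As in Grünwald, de Heide and Koolen (2024), we measure evidence by its expected logarithm under the alternative, taken to be $-\infty$ when undefined. An e-statistic is a nonnegative statistic with mean at most one under the null. It is GROW against a family $\mathcal Q$ if it maximizes $\inf_{Q\in\mathcal Q}\mathbf E^Q[\ln T_n]$ among the e-statistics based on $X^n$.

The *growth rate* of the reduction is
$$
\gamma_M(Q)=\sup_T\ \limsup_{n\to\infty}\frac1n\mathbf E^Q[\ln T_n],
$$
where the supremum is over all test supermartingales relative to $M$. By Jensen's inequality, $0\le\gamma_M(Q)\le\mathrm{KL}(Q,\mathcal P)$. We say that $M$ is

- *efficient* if $\gamma_M(Q)=\mathrm{KL}(Q,\mathcal P)$ for every $Q$;
- *consistent* if $\gamma_M(Q)>0$ whenever $\mathrm{KL}(Q,\mathcal P)>0$.

In both definitions the supermartingale may be tailored to $Q$. Only the filtration is fixed.

### 2.4 Previous and related work

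The obstruction in the filtration of the data was identified by Ramdas et al. (2022) through the notion of fork-convexity. Grünwald et al. (2024) give conditions of second order under which it is harmless in exponential families. Our local argument is related to theirs.

Ram and Ramdas (2026) and Degenne and Serré (2026) determine the best growth rate when the filtration and the process are unrestricted. Corenflos (2026) finds the price of returning from the invariant filtration to that of the data in a Gaussian location model. These works and PLHG concern either a given filtration or the unrestricted optimum. We know of no earlier result showing that a group is necessary.

Theorem 1 is a statistical form of the uniqueness theorems for exchangeable arrays. These are due to Hoover and Kallenberg (see Kallenberg, 2005), to Gromov (1999) and Vershik (2002) for metrics and other kernels, and to Borgs, Chayes and Lovász (2010) for graphons. The use of couplings and the identification of points with equal sections come from that literature. We include a short proof of the version that we need.

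Formula (3) below is of Sanov type. It has precedents for ranks (Savage and Sethuraman, 1966) and for graphons (Grebík and Pikhurko, 2023). Such a formula does not suffice here, because the supermartingale property constrains every single increment. The additional ingredient is the limit theorem (4) for increments. Its proof uses an entropy argument in the spirit of Csiszár (1984), and its conclusion resembles that of Berk (1966) on misspecified posteriors.

## 3 Main Results

Section 3.1 treats reductions that make the hypotheses simple. Section 3.2 treats all order-free reductions. Section 3.3 combines the two to characterize the models that have an efficient reduction.

### 3.1 Simple reduced hypotheses come from groups

A reduction may ignore some feature of each single observation. The constant reduction is an extreme case. Once such features are removed, only invariance is left.

**Theorem 1.** *Let $M$ be an order-free reduction. There are a statistic $Y=\pi(X)$ of one observation and a group $G$ of transformations of its sample space, with reference measure $\mu^Y$, such that:*

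1. *Each $M_n$ is a.e. a $G$-invariant function of $Y^n$.*
2. *Two distributions $P,P'$ with full support are indistinguishable if and only if $P'^Y=gP^Y$ for some $g\in G$.*

This yields a converse to the theorem of PLHG. Let $\mathcal I_n$ be the σ-field of the events determined by $Y^n$ that each $g\in G$ preserves up to a null set.

**Corollary 2.** *Let $\mathcal P$ and $\mathcal Q$ be families with full support, and suppose that an order-free reduction $M$ makes both of them simple. Then, in terms of $Y$, each family lies in a single orbit of $G$. The likelihood ratio $T^{\mathcal I_n}$ on $\mathcal I_n$ is a test martingale, and its expected logarithm is at least that of the likelihood ratio $T^{M_n}$ of $M_n$. If $T^{M_n}$ is GROW with a finite value, then $T^{M_n}=T^{\mathcal I_n}$ a.e.*

When $G$ satisfies the topological assumptions of PLHG, $T^{\mathcal I_n}$ is their Bayes factor with a right Haar prior.

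### 3.2 Growth rates in an arbitrary order-free filtration

A reduction need not make the null simple in order to be useful. To see informally what happens in general, suppose that $M_n$ is a maximal invariant for a finite group $G$. Under $P$, the prediction of the next observation is a posterior mixture of the distributions $gP$. If the data come from $Q$, this posterior concentrates on the copy $gP$ that is closest to $Q$. A test supermartingale must then bet fairly against the closest copy of each null distribution, and hence against their convex hull.

We show that this picture is correct for every order-free reduction, although in general there is no Haar measure and no posterior.

For distributions $Q$ and $P$, put $D_n=\mathrm{KL}(Q^{M_n},P^{M_n})$. When $D_n$ is finite, let $Z_n=(\mathrm dQ^{M_n}/\mathrm dP^{M_n})(M_n)$ and $\ell_n=Z_{n-1}/Z_n$. Thus $\ell_n$ is the conditional likelihood ratio of $P$ to $Q$ for $M_n$ given $M_{n-1}$.

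**Proposition 3.** *For every order-free reduction, the limit $d(Q,P)=\lim_n D_n/n$ exists in $[0,\infty]$, and*
$$
d(Q,P)=\min_{Q'\approx Q}\mathrm{KL}(Q',P)=\min_{R\text{ image of }P}\mathrm{KL}(Q,R). \tag{3}
$$
*If $d(Q,P)<\infty$, then $P$ has a nearest image. If this nearest image $R$ is unique and $r=\mathrm dR/\mathrm dQ$, then*
$$
\frac1N\sum_{n=1}^N\mathbf E^Q\big|\ln\ell_n-\ln r(X_n)\big|\longrightarrow0. \tag{4}
$$

Nearest images are unique for generic alternatives; see Appendix A.2.

**Theorem 4.** *Let $M$ be order-free, and let $\mathcal P$ be any null hypothesis. Suppose that $P_1,\dots,P_J\in\mathcal P$ have unique nearest images $R_1,\dots,R_J$ for the alternative $Q$. Then*
$$
\gamma_M(Q)\le\min_w\ \mathrm{KL}\Big(Q,\sum_{j=1}^Jw_jR_j\Big), \tag{5}
$$
*where $w$ ranges over probability vectors. If every member of $\mathcal P$ is indistinguishable from some $P_j$, then equality holds, and some test supermartingale attains the rate.*

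If the reduction distinguishes all distributions, a nearest image of $P$ is just the part of $P$ that is absolutely continuous with respect to $Q$. Then (5) is the usual convex-hull bound. Even for a single alternative, an order-free filtration can therefore beat that bound only through its symmetries.

**Example 1** (continued). Consider the equivalence test of $\mathcal P=\{N(\pm\delta\sigma,\sigma^2):\sigma>0\}$ against $Q=N(0,1)$. The reduced null has two elements. Since
$$
\mathrm{KL}\big(Q,N(\pm\delta\sigma,\sigma^2)\big)=\ln\sigma+\tfrac12(\sigma^{-2}+\delta^2-1),
$$
their nearest images are $N(\delta,1)$ and $N(-\delta,1)$, and $\mathrm{KL}(Q,\mathcal P)=\delta^2/2$. Theorem 4 gives
$$
\gamma_M(Q)=\delta^2/2-\mathbf E^Q[\ln\cosh(\delta X)]=\delta^4/4+O(\delta^6).
$$
The unknown scale is absorbed by a symmetry and costs nothing. The unknown sign is not, and it costs most of the growth.

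### 3.3 Models that have an efficient reduction

We now take a parametric null $\mathcal P=\{P_\theta:\theta\in\Theta\}$. Here $\Theta\subseteq\mathbb R^k$ is open and connected, $k\geq 1$, and each $P_\theta$ has full support and density $p_\theta$. All regularity conditions concern the model. The reduction remains merely measurable.

**Assumption 1.**

1. The map $\theta\mapsto p_\theta\in L^1(\mu)$ is $C^2$, has injective derivative and is a homeomorphism onto its image. Every distribution with full support in the total variation closure $\overline{\mathcal P}$ belongs to $\mathcal P$.
2. The function $\mathrm{KL}(P_\theta,P_{\theta'})$ is finite and jointly continuous. For each $\theta_0$, the map $\theta\mapsto\ln(p_\theta/p_{\theta_0})\in L^1(P_{\theta_0})$ is $C^2$. The Fisher information, defined as the Hessian of $\theta\mapsto\mathrm{KL}(P_{\theta_0},P_\theta)$ at $\theta_0$, is positive definite.

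This holds for every full minimal exponential family with an open natural parameter space, and for its closed, smoothly embedded subfamilies. The next assumption is used only to construct reductions.

**Assumption 2.** The densities are positive and continuous in $\theta$ for every $x$. For some $n_0$, the likelihood of a.e. sample of size $n_0$ has a unique maximizer.

A direction $v\in\mathbb R^k$ is *flat* at $\theta$ if the second directional derivative $\partial_v^2p_\theta$ lies in the span of $\partial_1p_\theta,\dots,\partial_kp_\theta$. This notion does not depend on the parametrization. It says that the mixture curvature of Amari (1985) vanishes in the direction $v$. We call the model *curved* if no nonzero direction is flat at any $\theta$. A condition of this kind is necessary, because a convex model needs no reduction at all.

A *symmetry* of $\mathcal P$ is a transformation $g$ with $g\mathcal P=\mathcal P$.

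**Theorem 5.** *Let $\mathcal P$ be a curved model that satisfies Assumption 1. Consider the following statements.*

*(i) Some order-free reduction is efficient.*

*(ii) Some order-free reduction has one distribution under all members of $\mathcal P$, and a different distribution under every $Q\notin\mathcal P$ with full support.*

*(iii) $\mathcal P$ is a group model.*

*Then (i) implies (ii), and (ii) implies (iii). Any reduction as in (i) or (ii) is invariant under a group of symmetries that acts transitively on $\mathcal P$.*

*Under Assumption 2 the three statements are equivalent, and the optimal rate is attained by the likelihood ratio of a maximal invariant.*

*Finally, if all orbits of the symmetry group of $\mathcal P$ are countable, then no order-free reduction is even consistent.*

The necessity rests on a result that also covers models with flat directions. It says that an efficient reduction must absorb every direction in which the model bends.

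**Proposition 6.** *Let Assumption 1 hold and let $M$ be order-free. For each $\theta_0$ in an open dense subset of $\Theta$, the class $\{\theta:P_\theta\approx P_{\theta_0}\}$ is a $C^2$ submanifold near $\theta_0$, and the following hold.*

1. *If $M$ is consistent and the class has dimension zero at $\theta_0$, then every direction is flat at $\theta_0$.*
2. *If $M$ is efficient, then every direction that is orthogonal to the class in the Fisher metric is flat at $\theta_0$.*

**Example 1** (continued). The model $\{N(0,\sigma^2):\sigma>0\}$ is curved, since $\partial_\sigma^2p_\sigma/p_\sigma$ is a quartic polynomial and the score is quadratic. By (3), the likelihood ratio of $M_n$ grows at the rate $\inf_\sigma\mathrm{KL}(Q,N(0,\sigma^2))$ under every $Q$, Gaussian or not. Theorem 5 shows that no curved model without a transitive group can reproduce this behavior.

## 4 Testing exponential families

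To apply Theorem 5 one must rule out all measurable symmetries, including discontinuous ones. The following observation does this.

Suppose that the scores at $\theta$ are square integrable, and let $e_1,\dots,e_k$ be an orthonormal basis of their span in $L^2(P_\theta)$. A symmetry $g$ acts on densities as a linear isometry of $L^1(\mu)$ that preserves the model, so it maps tangent spaces to tangent spaces. Hence $e_1\circ g^{-1},\dots,e_k\circ g^{-1}$ is an orthonormal basis of the scores at $gP_\theta$. In particular, the distribution under $P_\theta$ of the score statistic
$$
S_\theta=e_1(X)^2+\dots+e_k(X)^2
$$
is constant along each orbit of the symmetry group.

In an exponential family, a direction is flat exactly when the square of its score is an affine function of the sufficient statistic.

### 4.1 One-parameter families

**Corollary 7.** *Let $\mathcal P$ be a natural exponential family on $\mathbb R$ with an open natural parameter space and at least three support points. If $\mathcal P$ is a normal family with fixed variance, or an affine image of a gamma family with fixed shape, then it has an efficient order-free reduction. Otherwise it has no consistent order-free reduction.*

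*Proof.* With three support points the family is curved. A symmetry preserves the standardized score up to sign, so the squared skewness is constant on orbits. It is an analytic function of $\theta$. If it is not constant, the orbits are countable and the last part of Theorem 5 applies.

If it is constant, so is the skewness. The skewness equals $2(\sqrt V)'$, where $V$ is the variance as a function of the mean. Hence $\sqrt V$ is affine, which characterizes the two stated families (Morris, 1982). Both are group models that satisfy Assumption 2. ∎

The negative conclusion covers the Poisson and negative binomial families, and the binomial family with at least two trials. The two exceptions are those found by Lindley (1958) in his comparison of fiducial and Bayesian inference.

### 4.2 The gamma family and the Behrens–Fisher problem

The gamma family with unknown shape $\alpha$ and unknown scale is curved, because no nonzero score $ax+b\ln x+c$ has its square in the span of $1$, $x$ and $\ln x$. The moment $\mathbf E[S_\theta^2]$ is finite and at least the kurtosis $3+6/\alpha$, so it is not constant. The family is not a group model, and no order-free reduction is efficient.

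In the Behrens–Fisher null, each observation is a pair of independent normal variables with a common unknown mean and unknown variances $\sigma_1^2,\sigma_2^2$. Let $U_1,U_2$ be the standardized coordinates. The scores are spanned by $U_1^2-1$, $U_2^2-1$ and $L=c_1U_1+c_2U_2$, where $(c_1,c_2)$ is the unit vector proportional to $(1/\sigma_1,1/\sigma_2)$.

The square of a nonzero score contains either a quartic term or the product $U_1U_2$. Neither occurs in any derivative of $\ln p_\theta$, so the model is curved.

We have $S_\theta=A+L^2$ with $A=\frac12\sum_i(U_i^2-1)^2$. The moments $\mathbf E[A^3]$, $\mathbf E[A^2L^2]$ and $\mathbf E[L^6]$ do not depend on $(c_1,c_2)$. An expansion in Hermite polynomials gives
$$
\mathbf E[AL^4]=30+12(c_1^4+c_2^4).
$$
Thus $\mathbf E[S_\theta^3]$ varies with $\sigma_1/\sigma_2$, and again no order-free reduction is efficient.

### 4.3 Contingency tables

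Let $\mathcal P$ be the hypothesis of independence in a finite table with at least two rows, at least two columns and positive cell probabilities. This model has flat directions, so we use Proposition 6.

Suppose that $M$ is order-free and consistent. Then every positive table that is indistinguishable from a member of $\mathcal P$ lies in $\mathcal P$; see (9) below. Moving small amounts of mass between just two cells does not preserve independence. The statistic $Y$ of Theorem 1 must therefore separate all cells, so that $G$ and all classes are finite.

By Proposition 6, every direction is flat at some $\theta$. This is false for a direction that changes both margins. Hence no order-free reduction is consistent.

## 5 Discussion and Future Work

We close with two comments on the scope of the results.

### 5.1 What must be given up outside group models

Theorem 5 does not say that other models cannot be tested sequentially at the optimal rate. It identifies what a method that does so has to sacrifice.

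One option is to let the filtration depend on the order of the data or on external randomization. Blockwise martingales (Ram and Ramdas, 2026) and conformal martingales (Vovk, 2021) are of this kind.

Another is to use an e-process, that is, to require only that $\mathbf E^P[T_\tau]\le1$ at all stopping times $\tau$. An e-process that is not a test martingale is necessarily conservative. Indeed, suppose that $\mathbf E^P[T_n]=1$ for all $n$. Stopping at time $n$ on an event $B\in\sigma(M_n)$, and at time $n+1$ otherwise, gives $\mathbf E^P[1_BT_n]\le\mathbf E^P[1_BT_{n+1}]$. The process is then a submartingale with constant mean, and hence a martingale.

### 5.2 Restricted alternatives

Efficiency refers to all alternatives, and Theorem 5 makes no claim about a filtration designed for a single parametric family of them. For such a filtration, Theorems 1 and 4 still show that any gain comes from symmetries. Those symmetries need not preserve the null model, however. It would be interesting to find the best order-free filtration for a given nested pair of models. We also leave open whether (5), optimized over finite subsets, is exact for compact infinite nulls.

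## 6 Proofs

We begin with a remark and a lemma that are used throughout.

**Remark 1.** We may assume that each $m_n$ takes values in $[0,1]$. For $n\le\infty$, let $W_n$ be the array of all values $m_j(X_{i_1},\dots,X_{i_j})$ with distinct indices at most $n$. For finite $n$, (2) shows that $W_n$ and $M_n$ are a.e. functions of each other. Permuting the observations permutes the entries of the array.

Suppose that two laws of a sample give $W_n$ the same distribution. Their *conditional coupling* is obtained by drawing $W_n$, and then drawing samples $X$ and $X'$ independently from the two conditional laws. The samples have the same array almost surely. If both laws are exchangeable, so is the sequence of pairs $(X_i,X_i')$.

A *matching* is a finite measure $\kappa$ on $\mathcal X^2$, with marginals absolutely continuous with respect to $\mu$, such that $m_n(x^n)=m_n(x'^n)$ holds $\kappa^n$-a.e. for every $n$. Multiplying a matching by a nonnegative integrable function gives another matching. We call this *reweighting*.

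**Lemma 1.** *Two measures are indistinguishable if and only if they are the marginals of a matching.*

*Proof.* The marginals of a matching are clearly indistinguishable. Conversely, let $R\approx R'$. The two measures have equal mass, so we may assume that they are distributions. Form the conditional coupling of $R^\infty$ and $R'^\infty$ over $W_\infty$. By de Finetti's theorem, the pairs $(X_i,X_i')$ are i.i.d. given a random distribution $\kappa$. By the law of large numbers, $\kappa$ almost surely has marginals $R$ and $R'$. The countably many identities $m_n(X^n)=m_n(X'^n)$ hold almost surely, so almost every value of $\kappa$ is a matching. ∎

### 6.1 Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Let $\mathcal F$ be the countable family consisting of the functions $m_n$ with their arguments permuted in all ways. Define
$$
\pi(x)=\big(f(x,\cdot)\big)_{f\in\mathcal F},
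$$
where $f(x,\cdot)$ is regarded as an element of $L^1(\mu^{n-1})$ if $f$ has $n$ arguments. This is a Borel map into a Polish space.

Under $\mu^n$, taking the conditional expectation given $\pi$ in any one coordinate leaves $m_n$ unchanged. Doing so in all coordinates shows that $m_n(X^n)=\tilde m_n(Y^n)$ a.e. for a Borel function $\tilde m_n$. Let $G$ be the group of all transformations $g$ such that $\tilde m_n(gy^n)=\tilde m_n(y^n)$ a.e. for every $n$. Part 1 and the "if" half of Part 2 follow.

Now let $P\approx P'$ have full support, and let $\kappa$ be a matching of them. By Fubini's theorem, there is a Borel set $S$ with $\kappa(S)=1$ such that, for all $(x,x')\in S$ and all $f\in\mathcal F$,
$$
f(x,\xi)=f(x',\xi')\quad\text{for }\kappa^{n-1}\text{-a.e. }(\xi,\xi').
$$
Take $(x,x')$ and $(z,z')$ in $S$. Since $P$ has full support, $\pi(x)=\pi(z)$ holds exactly when $f(x,\xi)=f(z,\xi)$ holds $\kappa^{n-1}$-a.e. for all $f$. By the last display, this is equivalent to $f(x',\xi')=f(z',\xi')$ holding $\kappa^{n-1}$-a.e. for all $f$. Since $P'$ has full support, that in turn is equivalent to $\pi(x')=\pi(z')$.

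Thus each coordinate determines the other on the analytic set $(\pi\times\pi)(S)$. This set contains a Borel set of full measure for the image of $\kappa$. By the Lusin–Souslin theorem, the latter is the graph of a bimeasurable bijection $g$ between two sets of full measure. We have $gP^Y=P'^Y$, so $g$ is a transformation. The matching property shows that $g\in G$. ∎

*Proof of Corollary 2.* The first claim is Theorem 1. It implies that both hypotheses are simple on the filtration $(\mathcal I_n)$, so $T^{\mathcal I_n}$ is a test martingale. Since $M_n$ is $\mathcal I_n$-measurable up to null sets, $T^{M_n}=\mathbf E^P[T^{\mathcal I_n}\mid M_n]$.

Jensen's inequality for $t\mapsto t\ln t$ gives $\mathbf E^Q[\ln T^{M_n}]\le\mathbf E^Q[\ln T^{\mathcal I_n}]$. If $T^{M_n}$ is GROW with a finite value, then equality holds. Strict convexity then gives $T^{M_n}=T^{\mathcal I_n}$ a.e. ∎

### 6.2 Proofs of Proposition 3 and Theorem 4

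*Proof of Proposition 3.* The statistic $M_{n+m}$ determines the reductions of two independent subsamples of sizes $n$ and $m$. Hence $D_{n+m}\ge D_n+D_m$, and $d:=\lim D_n/n=\sup D_n/n$ exists.

If $Q'\approx Q$, the data processing inequality gives $D_n\le n\,\mathrm{KL}(Q',P)$. If $R$ is an image of $P$, then $R^{M_n}\le P^{M_n}$, and it gives $D_n\le n\,\mathrm{KL}(Q,R)$. Therefore
$$
d\le\mathrm{KL}(Q',P)\quad\text{and}\quad d\le\mathrm{KL}(Q,R). \tag{6}
$$
This proves (3) when $d=\infty$. From now on assume that $d<\infty$.

**Step 1: a limiting coupling.** Let $\tilde Q_n$ be the law on $\mathcal X^\infty$ with density $Z_n(x_1,\dots,x_n)$ with respect to $P^\infty$. It gives $M_n$ the same distribution as $Q^\infty$ does. By (2), $Z_n$ is symmetric $P^n$-a.e., so the first $n$ coordinates are exchangeable under $\tilde Q_n$.

Let $K_n$ be the coupling of $X\sim Q^\infty$ and $X'\sim\tilde Q_n$ in which the first $n$ pairs follow the conditional coupling over $W_n$, and the remaining pairs are independent with law $Q\otimes P$. Put $\bar K_N=N^{-1}\sum_{n=1}^NK_n$.

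Give $\mathcal X$ a compact metrizable topology that generates its σ-field. Every subsequence of $(\bar K_N)$ has a further subsequence that converges weakly to some law $K$. We fix one, and take all limits along it. The pairs are exchangeable under $K$, because each finite permutation preserves $K_n$ for all large $n$.

The functions $m_n$ need not be continuous. The following lemma, proved in Appendix A.1, deals with this.

**Lemma 2.** *For all Borel functions $a,b:\mathcal X^m\to\mathbb R$, the law of $(a(X^m),b(X'^m))$ under $\bar K_N$ converges weakly to its law under $K$.*

In particular, $m_n(X^n)=m_n(X'^n)$ holds $K$-almost surely for every $n$. By de Finetti's theorem, the pairs are i.i.d. under $K$ given a random distribution $\kappa$. The first marginal of $\kappa$ is $Q$. Call its second marginal $Q'$, and let $\tilde Q$ be the law of the sequence $X'$ under $K$.

**Step 2: the limit is optimal.** Write $P\otimes\tilde Q_{n-1}$ for the law with density $Z_{n-1}(x_2,\dots,x_n)$ with respect to $P^\infty$. This density is a function of $M_n$, by (2). Hence
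$$
\mathrm{KL}(\tilde Q_n,P\otimes\tilde Q_{n-1})=D_n-D_{n-1}.
$$
Average over $n\le N$. The averages of the two arguments converge weakly to $\tilde Q$ and $P\otimes\tilde Q$. Joint convexity and lower semicontinuity of the divergence give $\mathrm{KL}(\tilde Q,P\otimes\tilde Q)\le d$.

The variables $X_2',X_3',\dots$ determine $Q'$, and given them $X_1'$ has law $Q'$. By the chain rule,
$$
\mathbf E^K[\mathrm{KL}(Q',P)]=\mathrm{KL}(\tilde Q,P\otimes\tilde Q)\le d.
$$
Almost surely, then, $Q'\ll P$, the measure $\kappa$ is a matching, and $Q'\approx Q$. By (6), $\mathrm{KL}(Q',P)=d$ almost surely.

Put $\psi=(\mathrm dQ'/\mathrm dP)(X_1')$. This is the density of $\tilde Q$ with respect to $P\otimes\tilde Q$, and $\ln\psi$ is integrable with mean $d$.

Reweight $\kappa$ by $1/(\mathrm dQ'/\mathrm dP)(x')$. The second marginal of the result is at most $P$. Its first marginal $R_\kappa$ is therefore an image of $P$, and has the $Q$-density $r_\kappa(X_1)=\mathbf E^\kappa[1/\psi\mid X_1]$. By (6) and Jensen's inequality,
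$$
d\le\mathrm{KL}(Q,R_\kappa)=-\mathbf E^\kappa[\ln r_\kappa(X_1)]\le\mathbf E^\kappa[\ln\psi]=d.
$$
This proves (3) and shows that $R_\kappa$ is a nearest image. Equality in Jensen's inequality forces $1/\psi=r_\kappa(X_1)$. If the nearest image is unique, we conclude that
$$
\ln\psi=-\ln r(X_1)\quad K\text{-almost surely}. \tag{7}
$$

**Step 3: the increments.** Put $\ell_n'=Z_{n-1}(X_2,\dots,X_n)/Z_n(X^n)$. Under $Q$, the pair $(\ell_n',X_1)$ has the same law as $(\ell_n,X_n)$. Under $K_n$, the value of $\ell_n'$ is the same whether it is computed from $X$ or from $X'$.

Fix $\varepsilon>0$. There is a continuous function $\phi$ of finitely many coordinates such that
$$
\int|\phi-\ln\psi|\,\mathrm d\tilde Q\le\varepsilon,\qquad\int e^\phi\,\mathrm d(P\otimes\tilde Q)\le1+\varepsilon.
$$
To obtain it, truncate $\ln\psi$ to a large interval $[-C,C]$. Then approximate the result in $L^1(\tilde Q+P\otimes\tilde Q)$ by continuous functions of finitely many coordinates with values in $[-C,C]$.

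Let $V_n=\ell_n'e^{\phi(X')}$. We have
$$
\mathbf E^{K_n}[V_n]\le\int e^\phi\,\mathrm d(P\otimes\tilde Q_{n-1}),\qquad
\mathbf E^{K_n}[\ln V_n]=D_{n-1}-D_n+\int\phi\,\mathrm d\tilde Q_n.
$$
On averaging over $n$, the first quantity is asymptotically at most $1+\varepsilon$, and the second at least $-\varepsilon$. Hence
$$
\limsup_N\frac1N\sum_{n=1}^N\mathbf E^{K_n}[V_n-1-\ln V_n]\le2\varepsilon.
$$
For $v>0$ and $u=v-1-\ln v$, one has $|\ln v|\le u+\sqrt{2u}$. By concavity of the right-hand side in $u$,
$$
\limsup_N\frac1N\sum_{n=1}^N\mathbf E^{K_n}\big|\ln\ell_n'+\phi(X')\big|\le2\varepsilon+2\sqrt\varepsilon.
$$
The variable $\ln r(X_1)$ is integrable and has the same law under every $\bar K_N$, and $\phi$ is bounded. So Lemma 2 and (7) give
$$
\mathbf E^{\bar K_N}\big|\phi(X')+\ln r(X_1)\big|\longrightarrow\mathbf E^K|\phi-\ln\psi|\le\varepsilon.
$$
The last two displays prove (4) along our subsequence, since $\varepsilon$ was arbitrary. Every subsequence contains such a subsequence, so (4) holds. ∎

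*Proof of Theorem 4.* Let $Z_n^j$, $\ell_n^j$ and $r_j$ be the quantities of Proposition 3 for $P_j$. For every probability vector $w$,
$$
\Big|\ln\sum_jw_j\ell_n^j-\ln\sum_jw_jr_j(X_n)\Big|\le\Delta_n:=\sum_j\big|\ln\ell_n^j-\ln r_j(X_n)\big|. \tag{8}
$$
By (4), $\sum_{n\le N}\mathbf E^Q[\Delta_n]=o(N)$.

Let $T$ be a test supermartingale. For $B\in\sigma(M_{n-1})$,
$$
\mathbf E^Q[1_BT_n\ell_n^j]\le\mathbf E^{P_j}[1_BT_nZ_{n-1}^j]\le\mathbf E^{P_j}[1_BT_{n-1}Z_{n-1}^j]=\mathbf E^Q[1_BT_{n-1}].
$$
For fixed $w$, the process $T_N\prod_{n\le N}\sum_jw_j\ell_n^j$ is therefore a supermartingale under $Q$. Jensen's inequality and (8) give
$$
\mathbf E^Q[\ln T_N]\le-\sum_{n=1}^N\mathbf E^Q\Big[\ln\sum_jw_j\ell_n^j\Big]=N\,\mathrm{KL}\Big(Q,\sum_jw_jR_j\Big)+o(N).
$$
This proves (5).

For the converse we use conditionally log-optimal portfolios (Algoet and Cover, 1988). The $\ell_n^j$ are positive and have integrable logarithms under $Q$. Hence there is an $M_{n-1}$-measurable probability vector $w_n$ such that $\bar\ell_n=\sum_jw_{n,j}\ell_n^j$ satisfies
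$$
\mathbf E^Q[\ell_n^j/\bar\ell_n\mid M_{n-1}]\le1\quad\text{for every }j.
$$
Put $T_n=\prod_{i\le n}1/\bar\ell_i$ where $\mathrm dQ^{M_n}/\mathrm d\mu^{M_n}$ is positive, and $T_n=0$ elsewhere. For $B\in\sigma(M_{n-1})$,
$$
\mathbf E^{P_j}[1_BT_n]=\mathbf E^Q\Big[1_B\frac{T_{n-1}}{Z_{n-1}^j}\frac{\ell_n^j}{\bar\ell_n}\Big]\le\mathbf E^Q\Big[1_B\frac{T_{n-1}}{Z_{n-1}^j}\Big]=\mathbf E^{P_j}[1_BT_{n-1}].
$$
So $T$ is a supermartingale under each $P_j$, and under every distribution that is indistinguishable from one of them. Finally, $X_n$ is independent of $w_n$. By (8),
$$
-\mathbf E^Q[\ln\bar\ell_n]\ge\min_w\mathrm{KL}\Big(Q,\sum_jw_jR_j\Big)-\mathbf E^Q[\Delta_n].
$$
Summing over $n$ completes the proof. ∎

### 6.3 Proof of Proposition 6

Suppose that $M$ is consistent. If a distribution $Q$ is indistinguishable from a member of $\mathcal P$, then every test supermartingale has mean at most one under $Q$. Hence $\gamma_M(Q)=0$, and so $\mathrm{KL}(Q,\mathcal P)=0$. By Pinsker's inequality,
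$$
Q\approx P\in\mathcal P\quad\Longrightarrow\quad Q\in\overline{\mathcal P}. \tag{9}
$$
We first deduce that, locally, nearest images stay inside the model. Write $P_0=P_{\theta_0}$.

**Lemma 3.** *Let $M$ be consistent, and let $U$ be a neighborhood of $\theta_0$. There is $\eta>0$ with the following property. If $Q$ has full support, $\mathrm{KL}(Q,P_0)\le\eta$ and $\mathrm{KL}(Q,P_\theta)\le\eta$, then every nearest image of $P_\theta$ has the form $P_{\theta'}$ with $\theta'\in U$ and $P_{\theta'}\approx P_\theta$.*

*Proof.* Take a compact neighborhood of $\theta_0$ inside $U$. Since the parametrization is a homeomorphism onto its image, there is $\delta>0$ such that every element of $\overline{\mathcal P}$ within distance $\delta$ of $P_0$ is some $P_{\theta'}$ with $\theta'$ in that neighborhood.

Let $R\approx P^\circ\le P_\theta$ be a nearest image, and let $c$ be its mass. Then
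$$
\mathrm{KL}(Q,R/c)-\ln c=\mathrm{KL}(Q,R)\le\mathrm{KL}(Q,P_\theta)\le\eta.
$$
So $R$ has full support and $\|P_\theta-P^\circ\|=1-c\le\eta$. By Pinsker's inequality, $R$ and $P^\circ$ are within $O(\sqrt\eta)$ of $P_0$.

Let $\kappa$ be a matching of $R$ and $P^\circ$. Reweighting it by $(\mathrm dP_0/\mathrm dR)(x)$ changes it by $\|P_0-R\|$ in total variation. The result matches $P_0$ with a distribution $P'\ll P^\circ$ that is within $O(\sqrt\eta)$ of $P_0$. For small $\eta$, (9) shows that $P'\in\mathcal P$. Hence $P^\circ$ has full support.

We can therefore reweight $\kappa$ by $(\mathrm dP_\theta/\mathrm dP^\circ)(x')\ge1$. This gives a distribution $R^+\ge R$ with $R^+\approx P_\theta$. Because $R$ is nearest and $Q$ has full support, $R^+=R$. Applying (9) to $R$ proves the claim. ∎

*Proof of Proposition 6.* Consider all functions $F(\theta)=\mathbf E^{P_\theta}[f(M_n)]$ with $f$ bounded and $n\ge1$. They are $C^2$. Let $c(\theta)$ be the dimension of the span of their gradients at $\theta$. This function is lower semicontinuous and takes finitely many values, so it is locally constant on an open dense set. Fix $\theta_0$ in that set.

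Choose $c(\theta_0)$ of the functions $F$ with independent gradients, and complete them to $C^2$ coordinates $(a,b)$ centered at $\theta_0$. Every $F$ has zero derivative in $b$ near the origin. On a small product of balls $U$, it follows that
$$
P_{(a,b)}\approx P_{(a',b')}\iff a=a'. \tag{10}
$$
After replacing $b$ by $b+Ca$ for a suitable matrix $C$ and shrinking $U$, we may also assume that the Fisher information at the origin is block diagonal. The directions orthogonal to the class are then those of the form $(u,0)$.

**Part 1.** Here there is no coordinate $b$. Take $\theta_1$ close to $\theta_0$, and let $Q_s=(1-s)P_0+sP_{\theta_1}$ for $s\in[0,1]$. By convexity and continuity of the divergence, Lemma 3 applies to $Q_s$ with both $P_0$ and $P_{\theta_1}$. By (10), each of these is its own unique nearest image.

Theorem 4 gives $\gamma_M(Q_s)=0$. Consistency and Assumption 1 then imply that $Q_s\in\mathcal P$ for all $s$. So $p_{\theta_1}-p_{\theta_0}$ lies in the tangent space at $\theta_0$ for every $\theta_1$ near $\theta_0$. Differentiating twice in $\theta_1$ shows that every direction is flat.

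**Part 2.** Suppose that $v=(u,0)$ is not flat. By the Hahn–Banach theorem, there is a bounded function $h$ for which $H(\theta)=\int hp_\theta\,\mathrm d\mu$ satisfies $\nabla H(0)=0$ and $\partial_v^2H(0)=1$. Subtracting a constant from $h$, we also have $H(0)=0$.

For small $\varepsilon>0$, let $Q$ have density $(1+\varepsilon h)p_0$, and put
$$
k_\varepsilon(\theta)=\mathrm{KL}(Q,P_\theta)=\mathrm{KL}(Q,P_0)-\int(1+\varepsilon h)\ln\frac{p_\theta}{p_0}\,\mathrm dP_0.
$$
This function is $C^2$, and $\nabla k_\varepsilon(0)=-\varepsilon\nabla H(0)=0$. Its Hessian is continuous in $(\varepsilon,\theta)$ and equals the Fisher information at $(0,0)$. Shrink $U$ so that the Hessian is positive definite on $U$ for all small $\varepsilon$.

Outside $U$, the distance $\|P_\theta-P_0\|$ is bounded away from zero, while $k_\varepsilon(0)\to0$ as $\varepsilon\to0$. By Pinsker's inequality, for small $\varepsilon$,
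$$
\mathrm{KL}(Q,\mathcal P)=\mathrm{KL}(Q,P_0). \tag{11}
$$

By the implicit function theorem and strict convexity, for small $t$ the function $b\mapsto k_\varepsilon(tu,b)$ has a unique minimizer $b(t)$ in $U$. It is $C^1$ in $t$, with $b(0)=0$. Since the Fisher information is block diagonal, $b'(0)=O(\varepsilon)$. Taylor's formula gives
$$
H(tu,b(t))=\tfrac12t^2\big(1+O(\varepsilon)\big)+o(t^2).
$$
Fix first $\varepsilon$ and then $t>0$ so small that this is positive, and that Lemma 3 applies to both $P_0$ and $P_1=P_{(tu,b(t))}$.

Each of $P_0$ and $P_1$ uniquely minimizes $k_\varepsilon$ within its class in $U$. By Lemma 3 and (10), each is its own unique nearest image. Theorem 4 now yields
$$
\gamma_M(Q)\le\mathrm{KL}\big(Q,(1-w)P_0+wP_1\big)\quad\text{for all }w\in[0,1].
$$
The right derivative of the right-hand side at $w=0$ is
$$
1-\int\frac{p_1}{p_0}\,\mathrm dQ=-\varepsilon H(tu,b(t))<0.
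$$
Together with (11), this gives $\gamma_M(Q)<\mathrm{KL}(Q,\mathcal P)$, which contradicts efficiency. ∎

### 6.4 Proof of the main theorem, Theorem 5

We first show that for a curved model the statistic $Y$ of Theorem 1 discards nothing.

**Lemma 4.** *Let $\mathcal P$ be curved and satisfy Assumption 1. Suppose that $\mathcal P$ contains every distribution with full support that is indistinguishable from one of its members. Then Theorem 1 holds with $Y=X$, the group $G$ consists of symmetries of $\mathcal P$, and the classes of $\approx$ in $\mathcal P$ are its orbits.*

*Proof.* Fix $\theta$. If $Y$ does not generate the Borel σ-field up to null sets, there is a bounded $h\ne0$ with $\mathbf E^{P_\theta}[h\mid Y]=0$. For small $|t|$, the density $(1+th)p_\theta$ is positive and gives $Y$ the same law as $p_\theta$ does. It therefore equals $p_{\theta(t)}$ for some $\theta(t)$.

The curve $\theta(t)$ is $C^2$, because $k$ suitable bounded linear functionals on $L^1(\mu)$ form a chart of the model. Its velocity $v$ at zero is nonzero. Differentiating twice gives
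$$
0=\partial_v^2p_\theta+\sum_j\theta_j''(0)\,\partial_jp_\theta.
$$
So $v$ is flat, a contradiction. Hence $\pi$ is injective on a set of full measure, and we can take $Y=X$.

For $g\in G$ and $P\in\mathcal P$, the distribution $gP$ has full support and $gP\approx P$, so $gP\in\mathcal P$. The remaining claim is Part 2 of Theorem 1. ∎

**(i) implies (ii).** An efficient reduction is consistent. By (9) and Assumption 1, it distinguishes $\mathcal P$ from every other distribution with full support. Since the model is curved, Part 2 of Proposition 6 shows that the classes have dimension $k$ on a dense subset of $\Theta$. The gradient of each function $\theta\mapsto\mathbf E^{P_\theta}[f(M_n)]$ thus vanishes on a dense set. As $\Theta$ is connected, these functions are constant.

**(ii) implies (iii).** By Lemma 4, $\mathcal P$ is a single orbit of a group under which the reduction is invariant.

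**Countable orbits.** Suppose that some order-free reduction were consistent. By (9), Lemma 4 applies, so its classes in $\mathcal P$ are countable. Part 1 of Proposition 6 then produces flat directions, a contradiction.

**(iii) implies (i).** Let $G$ act transitively on $\mathcal P$, and let Assumption 2 hold. We first replace the given action by a continuous one, and then construct a maximal invariant.

Give $\Theta$ the metric $\|P_\theta-P_{\theta'}\|$. It is then a connected, locally compact metric space. We use the theorem of van Dantzig and van der Waerden (Kobayashi and Nomizu, 1963, Chapter I, Theorem 4.7 and its proof). It states that the isometries of such a space form a locally compact group in the compact-open topology, and that a sequence of isometries $\alpha_i$ has a convergent subsequence whenever $\alpha_i\theta$ converges for some $\theta$. Each $g\in G$ induces an isometry $\bar g$ through $gP_\theta=P_{\bar g\theta}$. Let $\Gamma$ be the closure of the group of these isometries.

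Let $\mathcal L$ be the Polish space of continuous functions on $\Theta$ modulo constants, with locally uniform convergence. The group $\Gamma$ acts continuously on it by $\alpha l=l\circ\alpha^{-1}$. Let $\lambda(x)\in\mathcal L$ be the log-likelihood $\theta\mapsto\ln p_\theta(x)$. Transformations carry likelihood ratios to likelihood ratios. Applying this to a countable dense set of parameters gives $\lambda(gx)=\bar g\lambda(x)$ a.e., for each $g\in G$.

The statistic $\lambda$ is sufficient, so the conditional law of $X$ given $\lambda(X)=l$ does not depend on $\theta$. Let $a_1(l)\ge a_2(l)\ge\cdots$ be the masses of its atoms. By the classification of measurable partitions (Rokhlin, 1949), there is a real statistic $u$ such that $(\lambda,u)$ is injective on a set of full measure, and the conditional law of $u$ given $\lambda=l$ is
$$
\sum_ja_j(l)\,\delta_j+\Big(1-\sum_ja_j(l)\Big)\mathrm{Uniform}(0,1).
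$$
Each $g\in G$ maps the conditional law at $l$ bijectively to that at $\bar gl$. Hence $a_j(\bar gl)=a_j(l)$ for almost every $l$.

We now identify $X$ with $(\lambda(X),u(X))\in\mathcal L\times\mathbb R$, and let $\Gamma$ act on the first component only. We have just shown that $\alpha P_\theta=P_{\alpha\theta}$ whenever $\alpha=\bar g$. By weak continuity, this holds for all $\alpha\in\Gamma$.

The samples of size $n_0$ whose likelihood has a unique maximizer $\hat\theta$ form an invariant Borel set of full measure. On this set $\hat\theta$ is Borel and equivariant. For $n\ge n_0$, the orbits of $\Gamma$ in $\Theta\times(\mathcal L\times\mathbb R)^n$ are closed, by the subsequence property above. If $O_1,O_2,\dots$ is a base of this space, the open sets $\Gamma O_j$ therefore separate the orbits.

Let $M_n$ record which of these sets contain $(\hat\theta(X^{n_0}),X^n)$. This is a Borel maximal invariant on an invariant set of full measure. For $n<n_0$, take $M_n$ constant. The reduction of any subsample is an invariant Borel function of $X^n$, and hence a measurable function of $M_n$. So $M$ is order-free. It makes the null simple because $\Gamma$ is transitive.

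Suppose that $Q'\approx Q$, and draw i.i.d. pairs $(X_i,X_i')$ from a matching of $Q$ and $Q'$. Almost surely, for each $n\ge n_0$ there is $\alpha_n\in\Gamma$ with $\alpha_nX^n=X'^n$. All the $\alpha_n$ map $\hat\theta(X^{n_0})$ to $\hat\theta(X'^{n_0})$, so a subsequence converges to some $\alpha\in\Gamma$. Then $X_i'=\alpha X_i$ for every $i$. The empirical distributions converge weakly almost surely, so $Q'=\alpha Q$.

By (3), for any $P\in\mathcal P$,
$$
d(Q,P)=\min_{\alpha\in\Gamma}\mathrm{KL}(\alpha Q,P)=\mathrm{KL}(Q,\mathcal P).
$$
The likelihood ratio of $M_n$ is a test martingale with growth rate $d(Q,P)$. Hence $M$ is efficient. ∎

## Appendix A: Further Proofs

### A.1 Proof of Lemma 2

Let $\tilde Q_n^{(m)}$ be the law of the first $m$ coordinates under $\tilde Q_n$. Divergence from a product measure is superadditive over disjoint blocks of coordinates. For $n\ge m$, exchangeability therefore gives
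$$
\mathrm{KL}(\tilde Q_n^{(m)},P^m)\le D_n/\lfloor n/m\rfloor\le2md.
$$
For $n<m$, the divergence equals $D_n\le md$.

By convexity and lower semicontinuity, the bound $2md$ also holds for the law of $X'^m$ under each $\bar K_N$ and under $K$. Each of these laws thus gives a Borel set $B$ probability at most
$$
\frac{2md+\ln2}{\ln(1/P^m(B))}.
$$
The law of $X^m$ is always $Q^m$.

By Lusin's theorem, there are continuous functions $a'$ and $b'$ that differ from $a$ and $b$ only on sets of arbitrarily small $Q^m$-measure and $P^m$-measure, respectively. The pairs $(a,b)$ and $(a',b')$ then agree with probability arbitrarily close to one, uniformly over the $\bar K_N$ and $K$. The claim holds for $(a',b')$ by weak convergence, and so it holds for $(a,b)$. ∎

### A.2 Nearest images are generically unique

Let $d(Q,P)<\infty$. Let $\mathcal B$ be the closed span in $L^\infty(Q)$ of the functions $1_A-Q(A)$, where $A$ ranges over a countable algebra that generates the Borel σ-field. We claim that $P$ has a unique nearest image for the alternative $Q_h=(1+h)Q$, for all $h$ in a dense $G_\delta$ subset of the open unit ball of $\mathcal B$.

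For an image $R\ll Q$ with density $r$,
$$
\mathrm{KL}(Q_h,R)=\mathrm{KL}(Q_h,Q)-\int(1+h)\ln r\,\mathrm dQ.
$$
The nearest images are thus the maximizers in
$$
\Psi(h)=\sup_R\int(1+h)\ln r\,\mathrm dQ.
$$
The function $\Psi$ is convex, finite and at most $2$ on the ball, so it is continuous there. By Mazur's theorem, a continuous convex function on an open convex subset of a separable Banach space is Gateaux differentiable on a dense $G_\delta$ set.

At such a point $h$, every maximizer gives the same subgradient $h'\mapsto\int h'\ln r\,\mathrm dQ$. The logarithms of any two maximizers therefore differ by a constant. This constant is zero because both attain $\Psi(h)$. ∎
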